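\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\title{Membranes and neighborhood complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\conv{\mathrm{conv}}

\begin{document}

\begin{abstract}
We determine the neighborhood complexity of planar graphs, and of graphs on surfaces, up to an absolute constant. In a graph of Euler genus $g$, the balls of radius $r$ cut out $O((g+1)r^2|A|)$ different subsets of a vertex set $A$. It follows that there are $O((g+1)r^3|A|)$ distance profiles on $A$. Both bounds are optimal for $r\geq g$. The previous bounds for both quantities, due to Joret and Rambaud, had order $r^4$ in the plane and $r^5$ on other surfaces. Our proof treats the distances to the boundary of a disk as a \emph{membrane}, similar to those of Lam and Postnikov, and counts the crossings of its strands with Voronoi bisectors.
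\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Neighborhood complexity}
Our goal is to count the ways in which a ball of radius $r$ can meet a given set of vertices in a planar graph, or in a graph drawn on a surface.

Fix a set $A$ of vertices. The \emph{trace} of a vertex $v$ consists of the elements of $A$ within distance $r$ of $v$. The \emph{profile} of $v$ also records the distances to these elements. The \emph{neighborhood complexity} of a class of graphs is the supremum, as a function of $r$, of the number of traces divided by $|A|$. The \emph{profile complexity} is defined in the same way from profiles. Reidl, S\'anchez Villaamil, and Stavropoulos \cite{RSS} showed that a class closed under subgraphs has finite neighborhood complexity exactly when it has bounded expansion. Bounds on this function are used to construct kernels for distance-$r$ domination \cite{Eic}.

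The general bounds are exponential in $r$. For planar graphs, Soko{\l}owski \cite{Sok} proved that there are $O(r^7|A|^3)$ traces, and conjectured that the neighborhood complexity is polynomial. Joret and Rambaud \cite{JR} confirmed this. They bounded both complexities by $O(r^4)$ for planar graphs and by $O_g(r^5)$ for graphs of Euler genus $g$. They also gave the lower bound $\Omega(r^3)$ for profiles, which yields $\Omega(r^2)$ for traces. The corresponding gap for profiles in graphs of bounded treewidth was closed by Beaudou, Bok, Foucaud, Quiroz, and Raymond \cite{BBFQR}.

\medskip
We close the gaps for every surface, including the dependence on the genus. In Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}, we show that for $r\geq g$ the graphs of Euler genus at most $g$ have
$$
\text{neighborhood complexity } \Theta\big((g+1)r^2\big)
\quad\text{and}\quad
\text{profile complexity } \Theta\big((g+1)r^3\big).
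$$
The implied constants are absolute, and the upper bounds hold for all $r\geq 1$. In Corollary~\ref{cor:metricdim}, we deduce that a planar graph of diameter $D$ and metric dimension $k$ has $O(kD^3)$ vertices. The exponent $3$ is optimal.

\subsection{Distance membranes}
Our method has a parallel in the theory of polypositroids of Lam and Postnikov \cite{LP}. Their \emph{membranes} are triangulated surfaces in $\Z^m$ whose edges are roots $e_i-e_j$. For the boundary loop of a polypositroid, they show that a membrane is minimal exactly when all its triangles are coherently oriented, and they compute its area from the loop alone \cite[Sections 23 and 27]{LP}. The lattice points of a membrane are the regions cut out by a system of curves, called \emph{strands}.

In Section~\ref{sec:membranes}, we find this structure in a quadrangulated disk of perimeter $m$. The distances to the boundary vertices map the disk onto a membrane. Planarity forces its triangles to be coherently oriented, so there are at most $m^2/2$ of them (Theorem~\ref{thm:area}). Distinct strands cross only in these triangles.

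The lattice points of this membrane are the \emph{distance patterns} of Li and Parter \cite{LiP}, who bounded their number by $O(m^3)$. The strands appear, under the name of bisectors, in the work of Mozes, Wallheimer, and Weimann \cite{MWW}. Fredslund-Hansen, Mozes, and Weimann \cite{FMW} recently proved that the number of patterns is $O(m^2)$, and we claim no novelty for that count. The Stokes argument that we use for Theorem~\ref{thm:area} is due to Ivanov \cite{Iva} for Finsler disks. Cossarini \cite{Cos} gave a version for quadrangulations, and related discrete metrics on disks to plabic graphs.

\subsection{Interior sites}
Counting patterns does not give the exponent $2$. Indeed, a disk of perimeter $r$ can carry on the order of $r^3$ different vectors of distances to its boundary. If we cut the surface until no element of $A$ lies inside a disk, we use about $|A|$ disks and obtain only $O(r^3|A|)$ traces.

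The new step is Theorem~\ref{thm:disk}. It says that $r$ arbitrary elements of $A$ may be left inside the disk, and their trace recorded together with all the boundary distances, without raising the count above $O(r^3)$. We prove it by overlaying the strands with Voronoi bisectors, and by summing the crossings over all radii at once. It then suffices to cut the surface into $O(|A|/r+g+1)$ disks, which we do in Section~\ref{sec:cutting}.

\section{Traces and profiles}\label{sec:traces}

All graphs are finite, simple, and undirected. We write $d=d_G$ for the distance in a graph $G$, and $r$ denotes a positive integer. A closed surface of Euler characteristic $2-g$ has \emph{Euler genus} $g$. We refer to \cite{MT} for embeddings of graphs.

\subsection{Upper bounds}

\begin{definition}
Let $A\subseteq V(G)$. The \emph{trace} of a vertex $v$ is the set $\{a\in A\mid d(v,a)\leq r\}$. The \emph{profile} of $v$ is the restriction of $d(v,\cdot)$ to its trace. Let $\tau_r(G,A)$ be the number of nonempty traces, and let $\pi_r(G,A)$ be the number of profiles with nonempty domain.
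\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every graph $G$ of Euler genus at most $g$, every $A\subseteq V(G)$, and every $r\geq1$,
$$
\tau_r(G,A)\leq C\,(g+1)\,r^2\,|A|.
$$
\end{theorem}

The proof of Theorem~\ref{thm:main} is given in Section~\ref{ssec:proof}. We pass from traces to profiles by an observation of Joret and Rambaud.

\begin{lemma}[\cite{JR}]\label{lem:pendant}
Let $G'$ be obtained from $G$ by attaching a pendant path of length $r$ to each $a\in A$. Let $A'$ consist of the $(r+1)|A|$ vertices of these paths. Then $\pi_r(G,A)\leq\tau_r(G',A')$.
\end{lemma}

\begin{proof}
The trace of $v\in V(G)$ contains exactly $\max(0,\,r+1-d(v,a))$ vertices of the path at $a$.
\end{proof}

The graphs $G$ and $G'$ have the same Euler genus, so we obtain the following.

\begin{corollary}\label{cor:profiles}
In the setting of Theorem~\ref{thm:main}, we have $\pi_r(G,A)\leq 2C(g+1)r^3|A|$.
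\end{corollary}

The \emph{metric dimension} of a connected graph is the least size of a set $A$ such that each vertex is determined by its distances to $A$. Bounds on the order of a graph in terms of its diameter and metric dimension are studied in \cite{BDFHMP,JR}. Taking $r$ to be the diameter in Corollary~\ref{cor:profiles} gives such a bound.

\begin{corollary}\label{cor:metricdim}
A connected graph of Euler genus $g$, diameter $D\geq1$, and metric dimension $k$ has at most $2C(g+1)kD^3$ vertices.
\end{corollary}

\subsection{Lower bounds}

\begin{example}\label{ex:triangle}
Take the points $x\in\Z_{\geq0}^3$ with $x_1+x_2+x_3=n$, and join two of them if they differ by a root $e_i-e_j$. Let $\Gamma_n$ be obtained from this triangular grid by attaching a pendant path of length $n$ to every point. The vertex at height $\ell$ on the path at $x$ is at distance $n-x_i+\ell$ from the corner $ne_i$. These three distances add up to $2n+3\ell$, so they determine $\ell$ and $x$.

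Thus $\Gamma_n$ is a planar graph with $(n+1)^2(n+2)/2$ vertices, diameter at most $3n$, and metric dimension at most $3$. In particular, the exponent in Corollary~\ref{cor:metricdim} is optimal.
\end{example}

For $g=0$, a lower bound of the following order appears in \cite{JR}.

\begin{proposition}\label{prop:lower}
Let $r\geq\max(g,4)$. There exist a graph $G$ of Euler genus at most $g$ and a set $A$ of at most four vertices such that $\pi_r(G,A)\geq(g+1)r^3/512$.
\end{proposition}

\begin{proof}
Let $n=\lfloor r/4\rfloor$ and $k=\lfloor g/4\rfloor\leq n$. Take a path $q_0q_1\cdots q_k$, two further vertices $a,a'$, and copies of $\Gamma_n$ indexed by $s=0,\ldots,k$. Join the three corners of the $s$-th copy to $q_s$, $a$, and $a'$, respectively, by new paths of length $n$, which we call connectors. Let $A=\{q_0,q_k,a,a'\}$. The graph becomes planar when we cut two connectors of each copy with $s\geq 1$. Adding an edge raises the Euler genus by at most $2$, so the Euler genus is at most $4k\leq g$.

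Let $v$ lie in the $s$-th copy, at distances $d_1,d_2,d_3$ from its corners. These numbers are at most $2n$ and differ by at most $n$. The shortest routes from $v$ to $q_0,q_k,a,a'$ that use a single connector have lengths
$$
d_1+n+s,\qquad d_1+n+k-s,\qquad d_2+n,\qquad d_3+n.
$$
Each is at most $\min_i d_i+3n$. Any other path to $A$ uses at least three connectors, and so is no shorter. Hence the four numbers above are the distances from $v$ to $A$. They are at most $4n\leq r$, and they determine $s,d_1,d_2,d_3$, and therefore $v$. This gives $(k+1)(n+1)^2(n+2)/2\geq(g+1)r^3/512$ profiles.
\end{proof}

Combining Proposition~\ref{prop:lower} and Lemma~\ref{lem:pendant} with the upper bounds, we arrive at the following.

\begin{corollary}\label{cor:tight}
Let $r\geq\max(g,1)$. Over all graphs $G$ of Euler genus at most $g$ and all nonempty $A\subseteq V(G)$, we have
$$
\sup\frac{\tau_r(G,A)}{|A|}=\Theta\big((g+1)r^2\big)
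\qquad\text{and}\qquad
\sup\frac{\pi_r(G,A)}{|A|}=\Theta\big((g+1)r^3\big),
$$
with absolute implied constants.
\end{corollary}

For $r<4$ the lower bounds hold trivially, since both suprema are at least $1$.

\section{Distance functions and alcoves}\label{sec:alcoves}

In this section, $S$ is either a closed surface of Euler genus $g$, or a disk, in which case we set $g=0$.

\subsection{Quadrangulations}

\begin{definition}
A \emph{quadrangulation} of $S$ is a connected bipartite graph $Q$ embedded in $S$ so that every face is an open disk bounded by a $4$-cycle. If $S$ is a disk, we require its boundary to be a cycle of $Q$. The vertices of $Q$ are called \emph{sites}.
\end{definition}

In each face $u_0u_1u_2u_3$ of $Q$, place a new vertex $c$ and join it to $u_1$ and $u_3$. The resulting graph $Q^+$ is bipartite, and the distances between sites are unchanged. Drawing also the segments $cu_0$ and $cu_2$, we obtain a triangulation $\T$ of $S$. These last segments are not edges of $Q^+$, and play no role in distances. For a site $x$, define
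$$
F_x(v):=\tfrac12\, d_{Q^+}(x,v)
$$
on the vertices of $\T$, and extend $F_x$ affinely over each triangle.

\begin{lemma}\label{lem:fine}
Let $x,y$ be sites. The values of $F_x-F_y$ at the vertices of $\T$ lie in one coset of $\Z$. They differ by at most $1$ along each edge of $\T$, and $|F_x-F_y|\leq\frac12 d(x,y)$.
\end{lemma}

\begin{proof}
The first claim holds because $Q^+$ is bipartite, and the last is the triangle inequality. Along an edge of $Q^+$, every $F_x$ changes by $\pm\frac12$. For the remaining edges, note that $d(x,c)=1+\min(d(x,u_1),d(x,u_3))$. Hence $F_x(c)-F_x(u_0)$ and $F_x(c)-F_x(u_2)$ belong to $\{0,1\}$, for every site $x$.
\end{proof}

\subsection{Three sites}
Let $\Delta$ be a triangle of $\T$. We call two sites $x,y$ \emph{equivalent in} $\Delta$ if $F_x-F_y$ is constant on $\Delta$. We say that $\Delta$ \emph{separates} three sites if no two of them are equivalent in $\Delta$.

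For sites $x,y,z$, consider the map and the $2$-form
$$
\Phi_{xyz}:=(F_x-F_y,\;F_y-F_z),\qquad
\Omega_{xyz}:=dF_x\wedge dF_y+dF_y\wedge dF_z+dF_z\wedge dF_x.
$$
Thus $\Omega_{xyz}$ is the pullback of the area form of $\R^2$ by $\Phi_{xyz}$. The vertices of $\T$ are mapped into a translate of $\Z^2$. Through the points of this translate, draw the lines on which the first coordinate, the second coordinate, or their sum is constant. They divide $\R^2$ into triangles of area $\frac12$, the \emph{alcoves} of type $A_2$.

\begin{lemma}\label{lem:three}
Suppose that $\Delta$ separates $x,y,z$. Then $\Phi_{xyz}$ maps $\Delta$ bijectively onto an alcove. This alcove determines a partition of the vertices of $\T$ into sets $V_x\ni x$, $V_y\ni y$, $V_z\ni z$ with the following properties.
\begin{enumerate}
\item Each of the three sets induces a connected subgraph of $Q^+$.
\item The triangle $\Delta$ has one corner in each set, say $u_x\in V_x$, $u_y\in V_y$, $u_z\in V_z$.
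\item If $\Delta$ is oriented by $(u_x,u_y,u_z)$, then $\int_\Delta\Omega_{xyz}=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a corner $u$ of $\Delta$, let $\delta_u$ be the corresponding barycentric coordinate. By Lemma~\ref{lem:fine}, each of $F_x-F_y$, $F_y-F_z$, $F_z-F_x$ is equal on $\Delta$ to some $\pm\delta_u$, up to an additive constant. Their sum is zero. This forces the three corners involved to be distinct and the three signs to agree. The lemma is unaffected by permuting $x,y,z$, so we may assume that the sign is $+$.

Let $G_x$ be $F_x$ minus its value at the barycenter of $\Delta$, and define $G_y,G_z$ likewise. Naming the corners $u,v,w$ suitably, we have on $\Delta$
\begin{equation}\label{eq:alcove}
G_x-G_y=\delta_u-\tfrac13,\qquad G_y-G_z=\delta_v-\tfrac13,\qquad G_z-G_x=\delta_w-\tfrac13.
\end{equation}
So $\Delta$ is mapped onto an alcove. The barycenter of this alcove determines the differences of $G_x,G_y,G_z$ on all of $S$. At a vertex of $\T$ these differences are not integers, so exactly one of the three functions is the smallest. Let $V_x$, $V_y$, $V_z$ be the resulting sets.

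When we take one step along a shortest path toward $x$, the function $G_x$ drops by $\frac12$, and the other two drop by at most $\frac12$. Therefore a shortest path from a vertex of $V_x$ to $x$ stays in $V_x$, and similarly for $y$ and $z$. By \eqref{eq:alcove}, we have $w\in V_x$, $u\in V_y$, and $v\in V_z$. This proves (1) and (2). Finally, $\Omega_{xyz}=d\delta_u\wedge d\delta_v$ on $\Delta$, which gives (3).
\end{proof}

The sets $V_x,V_y,V_z$ form an additively weighted Voronoi diagram. The next corollary is the usual bound on the number of vertices of such a diagram; compare \cite{Cab,GKMSW} for the plane.

\begin{corollary}\label{cor:multiplicity}
At most $2g+2$ triangles of $\T$ are mapped by $\Phi_{xyz}$ onto any one alcove.
\end{corollary}

\begin{proof}
Suppose that there are $t\geq2$ such triangles. They all separate $x,y,z$ and give the same partition. Place a new vertex in each of them, join it to the three corners, and contract $V_x,V_y,V_z$. We find that $K_{3,t}$ embeds in $S$. Euler's formula for bipartite graphs gives $3t\leq 2(t+3)-4+2g$.
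\end{proof}

\subsection{Bisectors}
A \emph{bisector} is a level set $\{F_x-F_y=c\}\subset S$, where $x,y$ are sites and $c\in\R$. It may be empty. A finite family of bisectors is \emph{generic} if none of them contains a vertex of $\T$ and no two of them meet on an edge of $\T$. Any family becomes generic after a small perturbation of the levels $c$.

In a generic family, two bisectors can meet only inside a triangle on which the differentials of their defining functions are linearly independent, and they meet there at most once. We call this a \emph{crossing}. Crossings are counted separately for each pair of bisectors.

\begin{lemma}\label{lem:regions}
Let $\{h_l=c_l\}$, $l=1,\ldots,N$, be a generic family of bisectors with $X$ crossings.
\begin{enumerate}
\item As $v$ runs over the vertices of $\T$, the set $\{l\mid h_l(v)<c_l\}$ takes at most $1+(g+1)N+X$ values.
\item Two members of the form $\{F_x-F_z=c\}$ and $\{F_y-F_z=c'\}$ cross at most $2g+2$ times.
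\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=F_x-F_y$. Every point of $\{h<c\}$ is joined within this set to a corner of its triangle. That corner is joined to $x$ by a shortest path, along which $h$ does not increase. So $\{h<c\}$ is connected or empty, and the same holds for $\{h>c\}$.

It follows that, in a disk, a nonempty bisector of the family is a single arc or circle. In a closed surface it consists of $k$ circles which cut $S$ into two pieces, each with $k$ boundary components. Then $2-g\leq2(2-k)$, so $k\leq g+1$. Now draw the components of all the bisectors one at a time. A component that meets the earlier ones in $p$ points adds at most $p+1$ regions. Since the set in (1) is constant on each region, (1) follows.

In (2), every crossing lies inside a triangle that separates $x,y,z$. All the crossings have the same image under $\Phi_{xyz}$, an interior point of an alcove. Apply Corollary~\ref{cor:multiplicity}.
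\end{proof}

This is enough to handle small sets $A$.

\begin{proposition}\label{prop:cubic}
Let $A$ be a set of $K$ sites. The balls of $Q$, of all radii, cut out at most $(g+1)K^3$ nonempty subsets of $A$.
\end{proposition}

\begin{proof}
Suppose that a ball centered at $v$ meets $A$, and let $b$ be a farthest point of the intersection from $v$. The intersection is then $\{a\in A\mid F_a(v)-F_b(v)\leq0\}$. For fixed $b$, apply Lemma~\ref{lem:regions} to the $K-1$ bisectors $\{F_a-F_b=\varepsilon_a\}$, $a\neq b$, with generic $\varepsilon_a\in(0,\frac12)$. The number of sets obtained is at most
$$
1+(g+1)(K-1)+(2g+2)\binom{K-1}{2}\leq(g+1)K^2.
$$
There are $K$ choices of $b$.
\end{proof}

\begin{remark}
Balls in planar graphs have VC-dimension at most $4$ \cite{CEV}. The Sauer--Shelah lemma therefore gives $O(K^4)$ subsets, and this is the bound recorded in \cite{JR}. We need the cubic bound when $K$ is close to $r$.
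\end{remark}

\section{Distance membranes}\label{sec:membranes}

In this section and the next, $Q$ is a quadrangulation of a disk $S$. Let $p_i$, $i\in\Z/m\Z$, be its boundary vertices in counterclockwise order, and write $F_i:=F_{p_i}$.

\subsection{Root triangles}

\begin{definition}
The \emph{distance membrane} of $Q$ is the map $\lambda:S\to\R^m$ with coordinates
$$
\lambda_i:=F_i-F_{i-1}+\tfrac12 .
$$
Its $i$-th \emph{strand} is the bisector $\{\lambda_i=c_i\}$, for a generic $c_i\in(0,1)$. A triangle of $\T$ is a \emph{root triangle} if it separates some three boundary vertices.
\end{definition}

The map $\lambda$ sends the vertices of $\T$ to $01$-vectors with coordinate sum $m/2$. The $i$-th strand enters a triangle exactly when $\lambda_i$ is nonconstant on it, that is, when $p_{i-1}$ and $p_i$ are inequivalent in it.

\begin{lemma}[cf.\ \cite{MWW}]\label{lem:roots}
For every edge $uv$ of $\T$, the vector $\lambda(u)-\lambda(v)$ is zero or a root $e_i-e_j$.
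\end{lemma}

\begin{proof}
Let $\phi(i)=F_i(u)-F_i(v)$. The $i$-th coordinate of $\lambda(u)-\lambda(v)$ is $\phi(i)-\phi(i-1)$. By Lemma~\ref{lem:fine}, $\phi$ is constant or takes two values that differ by $1$. It therefore suffices to rule out indices $i,j,k,l$ in cyclic order with $\phi(i)=\phi(k)<\phi(j)=\phi(l)$.

Take shortest paths in $Q^+$ from $u$ to $p_i$ and $p_k$, and from $v$ to $p_j$ and $p_l$. By planarity, one of the first two meets one of the last two. By symmetry, we may assume that these are the paths to $p_i$ and $p_j$. Exchanging their final segments gives
$$
d(u,p_j)+d(v,p_i)\leq d(u,p_i)+d(v,p_j).
$$
This says that $\phi(j)\leq\phi(i)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:triangles}
At most three strands enter any triangle $\Delta$ of $\T$. If $\Delta$ is a root triangle, then the boundary vertices fall into exactly three equivalence classes in $\Delta$, and these are cyclic intervals. Otherwise they fall into at most two classes, and no two strands cross in $\Delta$.
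\end{lemma}

\begin{proof}
A coordinate $\lambda_i$ that is nonconstant on $\Delta$ is nonconstant on two of its sides. By Lemma~\ref{lem:roots}, each side has at most two nonconstant coordinates. So at most three coordinates are nonconstant on $\Delta$. In other words, the class of $p_i$ changes at most three times as $i$ goes around the boundary. This gives the description of the classes. When there are at most two classes, the differentials $d\lambda_i$ on $\Delta$ are all proportional.
\end{proof}

\begin{remark}
By \eqref{eq:alcove}, the image under $\lambda$ of a root triangle is a translate of $\pm\conv(e_i,e_j,e_k)$. These are the white and black triangles of \cite[Section 21]{LP}. Every other triangle collapses to a segment or a point, a degeneration that \cite{LP} does not allow. The numbers $a_{ij}=\frac12d(p_i,p_j)$ satisfy the triangle inequality, and they satisfy $a_{ik}+a_{jl}\geq a_{il}+a_{jk}$ for $i,j,k,l$ in cyclic order. By \cite[Section 4]{LP} they define a polypositroid, and the image of $\lambda$ lies in a translate of it.
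\end{remark}

\subsection{Area}
The following result is the counterpart, for distance membranes, of the coherent orientation and the area formula for minimal membranes in \cite{LP}.

\begin{theorem}\label{thm:area}
The number of root triangles is
$$
2\sum_{i\in\Z/m\Z}\ \int_{\partial S}(F_{i-1}-F_i)\,dF_i\ \leq\ \frac{m^2}{2}.
$$
In particular, the strands have at most $3m^2/2$ crossings with one another.
\end{theorem}

\begin{proof}
Let $\Omega=\sum_i dF_{i-1}\wedge dF_i$, and orient $S$ counterclockwise. Equivalent sites in a triangle $\Delta$ have the same differential there. So only the indices $i$ at which the class changes contribute to $\Omega$ on $\Delta$. If there are at most two classes, the contributions cancel.

Let $\Delta$ be a root triangle, and choose boundary vertices $x,y,z$ from its three classes, in counterclockwise order. By Lemma~\ref{lem:triangles}, $\Omega=\Omega_{xyz}$ on $\Delta$. By Lemma~\ref{lem:three}, there are three disjoint paths in $Q^+$ from the corners $u_x,u_y,u_z$ of $\Delta$ to $x,y,z$. They avoid the interior of $\Delta$. Since $S$ is a disk, $u_x,u_y,u_z$ are in counterclockwise order as well. Hence $\int_\Delta\Omega=\frac12$ for every root triangle.

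The number of root triangles is thus $2\int_S\Omega$, and the formula follows from Stokes' theorem. For the inequality, note that $|F_{i-1}-F_i|\leq\frac12$, and that $F_i$ changes by $\pm\frac12$ along each of the $m$ boundary edges. The last claim follows from Lemma~\ref{lem:triangles}.
\end{proof}

\section{Membranes with interior sites}\label{sec:interior}

Let $B$ be a set of sites of the quadrangulated disk $Q$, and let $\rho$ be a nonnegative integer.

\begin{definition}
The \emph{type} of a vertex $v$ of $Q$ is the pair consisting of the vector $(d(v,p_i))_{i\in\Z/m\Z}$ and the set $\{b\in B\mid d(v,b)\leq\rho\}$.
\end{definition}

\begin{theorem}\label{thm:disk}
Suppose that the perimeter $m$, the diameter of $Q$, and $|B|$ are all at most an integer $M$. Then the vertices of $Q$ have at most $38M^3$ different types.
\end{theorem}

To prove this, we sort the vertices by their distance $t$ from $p_0$. For $b\in B$ and $t\in\{0,\ldots,M\}$, define the bisector
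$$
\beta_{b,t}:=\Big\{F_b-F_0=\frac{\rho-t}{2}+\varepsilon_b\Big\}.
$$
We choose the numbers $\varepsilon_b\in(0,\frac12)$ so that, for each $t$, the strands and the bisectors $\beta_{b,t}$, $b\in B$, form a generic family. We do not estimate the crossings of $\beta_{b,t}$ with the strands for an individual $t$. The next lemma bounds their sum over $t$.

\begin{lemma}\label{lem:sum}
Fix $b\in B$. The total number of crossings of $\beta_{b,0},\ldots,\beta_{b,M}$ with the strands is at most $27M^2$.
\end{lemma}

\begin{proof}
Suppose that some $\beta_{b,t}$ crosses the $i$-th strand in a triangle $\Delta$ which is not a root triangle. Then the boundary vertices form two classes in $\Delta$, those of $p_{i-1}$ and $p_i$. One of these contains $p_0$. If $b$ also belonged to one of them, then $d(F_b-F_0)$ would be a multiple of $d\lambda_i$ on $\Delta$, and there would be no crossing. Hence $\Delta$ separates $p_i,p_{i-1},b$.

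By Lemma~\ref{lem:fine}, the map $(F_i-F_{i-1},\,F_{i-1}-F_b)$ takes values in a rectangle of area at most $M$. This rectangle contains at most $2M$ alcoves. By Corollary~\ref{cor:multiplicity}, at most $4M$ triangles separate $p_i,p_{i-1},b$. Summing over $i$, and adding the root triangles by Theorem~\ref{thm:area}, we see that all the crossings lie in at most
$$
4mM+\tfrac12m^2\leq\tfrac92M^2
$$
triangles.

On one triangle, $F_b-F_0$ ranges over an interval of length at most $1$, whose endpoints are not levels of any $\beta_{b,t}$. These levels are spaced $\frac12$ apart, so the triangle meets $\beta_{b,t}$ for at most two values of $t$. It meets at most three strands. It thus accounts for at most six crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Fix $t$, and let $v$ be a vertex of $Q$ with $d(v,p_0)=t$. The sides of the strands on which $v$ lies determine $\lambda(v)$. Together with $t$, this determines every $d(v,p_i)$. Next, $d(v,b)\leq\rho$ if and only if $F_b(v)-F_0(v)<(\rho-t)/2+\varepsilon_b$. So the type of $v$ is determined by its position relative to the strands and the bisectors $\beta_{b,t}$, $b\in B$.

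This family has at most $2M$ members. By Theorem~\ref{thm:area}, the strands cross one another at most $\frac32M^2$ times. The bisectors $\beta_{b,t}$ share the site $p_0$, so by Lemma~\ref{lem:regions}(2) they cross one another at most $2\binom{|B|}{2}\leq M^2$ times. Let $X_t$ be the number of remaining crossings, each of which involves a strand and some $\beta_{b,t}$. By Lemma~\ref{lem:regions}(1) and Lemma~\ref{lem:sum}, the number of types is at most
\[
\sum_{t=0}^{M}\Big(1+2M+\tfrac52M^2+X_t\Big)\leq 11M^3+27M^2|B|\leq38M^3.\qedhere
\]
\end{proof}

\section{From surfaces to disks}\label{sec:cutting}

\subsection{Filling the faces}
We say that a connected graph has \emph{radius at most} $R$ if some vertex is within distance $R$ of all the others.

\begin{lemma}\label{lem:fill}
Let $H$ be a connected graph with at least one edge, of Euler genus at most $g$ and radius at most $R_0$. There is a quadrangulation $Q$ of a closed surface of Euler genus at most $g$, with $V(H)\subseteq V(Q)$ and radius at most $2R_0+r+2$, such that
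$$
d_H(u,v)\leq r\iff d_Q(u,v)\leq2r\qquad\text{for all }u,v\in V(H).
$$
\end{lemma}

\begin{proof}
Embed $H$ in a closed surface of Euler genus at most $g$ so that all faces are disks. Subdivide every edge once, obtaining a bipartite graph $H'$. Each face is now bounded by a closed walk of even length $\ell\geq4$. Draw $r$ nested $\ell$-cycles inside the face. Join the corresponding vertices of consecutive cycles, and join the outermost cycle to the boundary walk in the same way. Finally, join a new central vertex to every second vertex of the innermost cycle. The result is a quadrangulation $Q$ with the stated radius.

A central vertex is at distance $r+1$ from $H'$. So a path of length at most $2r$ between vertices of $H$ avoids all central vertices. Collapsing the nested cycles onto the boundary walks turns it into a walk in $H'$ that is no longer. This proves one implication, and the other is clear.
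\end{proof}

\subsection{Cutting}
Let $Q$ be a quadrangulation of a closed surface, and let $\Sigma$ be a subgraph of minimum degree at least $2$ whose faces are all open disks. Cutting the surface along $\Sigma$ gives one quadrangulated disk for each face of $\Sigma$. We call these disks the \emph{pieces}. The interior vertices of the pieces are the vertices of $Q$ outside $\Sigma$. The boundary vertices are copies of the vertices of $\Sigma$.

The next lemma uses the tree-cotree decomposition \cite{Epp}.

\begin{lemma}\label{lem:cut}
Let $Q$ be a quadrangulation of a closed surface of Euler genus $g$, of radius at most $R$, and let $A\subseteq V(Q)$. One can choose $\Sigma$ so that there are at most $8|A|/r+16g+9$ pieces, and so that each piece has perimeter and diameter at most $8R+4$ and at most $r$ interior vertices in $A$.
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $Q$ of depth at most $R$. Let $T^*$ be a spanning tree of the dual graph that crosses no edge of $T$. Its nodes are the faces of $Q$, and they have degree at most $4$. By Euler's formula, exactly $g$ edges of $Q$ are neither in $T$ nor crossed by $T^*$. Call these the \emph{leftover} edges. Assign each element of $A$ to one incident face, and let the weight of a face be the number of elements assigned to it.

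Root $T^*$, and mark nodes as follows. As long as the tree has weight more than $r$, mark a lowest node whose subtree has weight more than $r$, and discard that subtree. This marks at most $|A|/r$ nodes. Mark also the root, and the at most $2g$ faces incident to leftover edges. Finally, mark the lowest common ancestors of all pairs of marked nodes, which at most doubles their number. In all, at most $2(|A|/r+2g+1)$ nodes are marked. Each component of $T^*$ minus the marked nodes has weight at most $r$, and is joined to the marked nodes by at most two edges.

Let $E$ consist of the leftover edges, together with the edges of $Q$ crossed by an edge of $T^*$ at a marked node. The faces of $T\cup E$ are open disks, since each is glued from quadrilaterals along a subtree of $T^*$. These subtrees are the marked nodes and the components just described. There are at most $8(|A|/r+2g+1)+1$ of them. The boundary walk of each face traverses edges of $E$ at most four times.

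Let $\Sigma$ be obtained from $T\cup E$ by repeatedly deleting vertices of degree one. The faces remain open disks and consist of the same quadrilaterals. A piece is either a single quadrilateral, with no interior vertex, or has weight at most $r$. In both cases it has at most $r$ interior vertices in $A$.

A facial walk of $\Sigma$ never backtracks. Between consecutive edges of $E$ it therefore follows a path in $T$, of length at most $2R$. So each perimeter is at most $4(2R+1)$. Every interior vertex of a piece is joined to its boundary by a path of deleted edges of $T$, of length at most $2R$. Hence the diameter of the piece is at most $4R+2(2R+1)$.
\end{proof}

\begin{proposition}\label{prop:radius}
There is an absolute constant $C_0$ such that $\tau_r(H,A)\leq C_0(g+1)r^2|A|$ for every connected graph $H$ of Euler genus at most $g$ and radius at most $3r$, and every $A\subseteq V(H)$.
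\end{proposition}

\begin{proof}
We may assume that $H$ has an edge. Let $Q$ be given by Lemma~\ref{lem:fill}. It has radius at most $R=9r$, and it suffices to count the nonempty sets $\{a\in A\mid d_Q(v,a)\leq2r\}$. If $|A|\leq r$, then Proposition~\ref{prop:cubic} bounds their number by $(g+1)|A|^3\leq(g+1)r^2|A|$.

Suppose that $|A|>r$, and cut $Q$ as in Lemma~\ref{lem:cut}. There are at most $17(g+1)|A|/r$ pieces. Every vertex of $Q$ has a copy in some piece. Let $v$ be a vertex of a piece $P$, with boundary vertices $p_i$, and let $B$ be the set of interior vertices of $P$ that belong to $A$. A path of $Q$ starting at $v$ either stays in the interior of $P$, or reaches a boundary vertex by a path in $P$. Therefore $d_Q(v,a)\leq2r$ if and only if
$$
a\in B\ \text{ and }\ d_P(v,a)\leq2r,
\qquad\text{or}\qquad
d_P(v,p_i)+d_Q(p_i,a)\leq2r\ \text{ for some }i.
$$
Thus the set that we are counting is determined by the type of $v$ in $P$, taken with $\rho=2r$. Theorem~\ref{thm:disk} applies with $M=76r\geq8R+4$. The total number of sets is at most
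\[
17(g+1)\frac{|A|}{r}\cdot38\,(76r)^3.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}
We reduce to Proposition~\ref{prop:radius} by the layering method of Baker \cite{Bak}. Both $\tau_r(G,A)$ and $|A|$ are additive over components, so we may assume that $G$ is connected. Fix a vertex, and call the distance from it the \emph{depth}.

For $i\geq0$, form a graph $H_i$ as follows. Delete from $G$ all vertices of depth at least $(i+2)r$. If there are vertices of depth less than $(i-1)r$, contract them to a single vertex. They induce a connected subgraph, so $H_i$ is a minor of $G$ and has Euler genus at most $g$. Also, $H_i$ is connected and has radius at most $3r$. Let $A_i$ be the set of elements of $A$ with depth in $[(i-1)r,(i+2)r)$.

Let $v$ have depth in $[ir,(i+1)r)$. A path of length at most $r$ from $v$, in $G$ or in $H_i$, visits only vertices with depth in $[(i-1)r,(i+2)r)$. In particular, it avoids the contracted vertex. So the trace of $v$ on $A$ in $G$ equals its trace on $A_i$ in $H_i$. Each element of $A$ belongs to at most three of the sets $A_i$, and we conclude that
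$$
\tau_r(G,A)\leq\sum_{i\geq0}\tau_r(H_i,A_i)\leq3C_0\,(g+1)\,r^2\,|A|.
$$
This proves Theorem~\ref{thm:main}. \qed

\medskip
Corollary~\ref{cor:multiplicity} rests on the absence of a large $K_{3,t}$ minor, whereas the membranes and the cutting use the embedding itself. This suggests the following question, which we do not answer.

\begin{question}
Let $2\leq s\leq t$. Do the graphs with no $K_{s,t}$ minor have neighborhood complexity $O_{s,t}(r^{s-1})$?
\end{question}

\end{document}
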